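\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\Ms}{\mathcal{M}^s}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\AP}{A_{\vec P}}
\newcommand{\APs}{A^s_{\vec P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Weights in the multiplier theorems]{Characterization of the weights in the H\"ormander and Mikhlin multiplier theorems}
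\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 42B15, 42B25.}
\keywords{Fourier multipliers, weighted norm inequalities, multiple weights, additive energy, Carleson sequences}

\begin{abstract}
We determine all weights $w$ on $\R^n$ for which H\"ormander's multiplier theorem, with a prescribed number $s>n/2$ of derivatives in $L^2$, holds on $L^p(w)$. The answer is governed by additive energy. For $s<n$ and $p=2$ it can be changed by a bi-Lipschitz change of variables, so no condition of Muckenhoupt type describes these weights. Such a condition does exist when smoothness is measured in $L^\infty$, as in the theorems of Mikhlin and of Coifman and Meyer. We prove that an explicit two-scale $A_{\vec P}$ condition is necessary and sufficient for the boundedness of $m$-linear multipliers of Besov smoothness $s$, for all $s>0$ and all exponents $1<p_1,\dots,p_m<\infty$. As an application we compute the number of derivatives that each multiple weight requires.
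\end{abstract}

\maketitle

\section{Introduction}

Weighted theory rests on two characterizations. Muckenhoupt \cite{Mu} showed that the maximal operator is bounded on $L^p(w)$, $1<p<\infty$, exactly when
\[
[w]_{A_p}:=\sup_Q\av{w}_Q\av{w^{1-p'}}_Q^{p-1}<\infty,\qquad \av{f}_Q:=\frac1{|Q|}\int_Qf,
\]
and Hunt, Muckenhoupt and Wheeden \cite{HMW} proved the same for the Hilbert transform. The classes $\AP$ of \cite{LOPTT} play this role for multilinear Calder\'on--Zygmund operators.

The basic operators with non-smooth kernels are Fourier multipliers with only a few derivatives, and for them the theory has consisted of sufficient conditions. Kurtz and Wheeden \cite{KW} proved that a multiplier satisfying H\"ormander's condition \cite{Ho} of order $n/2<s\le n$ is bounded on $L^p(w)$ when $p>n/s$ and $w\in A_{ps/n}$. Duality and interpolation give further weights, but these conditions are not necessary. On the line, power weights were studied in detail in \cite{MWY1,Mu2}, and sufficient conditions for general weights were given in \cite{MWY2}.

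The situation is similar for the multilinear multipliers of Coifman and Meyer \cite{CM}. Their unweighted theory under limited smoothness was developed in \cite{To,GS,GHH,LHH}. Following \cite{FT,BD}, Li and Sun \cite{LS} proved that $\vec w\in A_{\vec P/\tau}$, $\tau=mn/s$, is sufficient for $m$-linear multipliers when $mn/2<s\le mn$ and all $p_i>\tau$. Bui, Conde-Alonso, Duong and Hormozi \cite{BCDH} used sparse operators to make the linear and multilinear estimates quantitative. General sparse bounds were later found in \cite{BRS,CDY}, and they again give sufficient conditions in terms of averages of powers of the weights over a cube. In a complementary direction, \cite{BGX} determines the regularity that a linear multiplier needs in order to be bounded for all $A_p$ weights at once.

In this paper we fix the smoothness and find all the weights. Let $m\ge1$, $1<p_1,\dots,p_m<\infty$ and $1/p=\sum_i1/p_i$. For a bounded function $a$ on $\R^{mn}$ put
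\begin{equation}\label{eq:T}
T_a(\vec f\,)(x)=\int_{\R^{mn}}a(\xi)\prod_{i=1}^m\widehat{f_i}(\xi_i)\,e^{2\pi ix\cdot(\xi_1+\dots+\xi_m)}\,d\xi .
\end{equation}
Fix a real $\Psi\in C^\infty(\R^{mn})$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_k\Psi(2^{-k}\xi)=1$ for $\xi\ne0$. We consider two conditions on the symbol.

\smallskip
\noindent\textbf{(H)} \emph{H\"ormander's condition}:
$\|a\|_{\Hs}:=\sup_{k\in\Z}\|a(2^k\cdot)\Psi\|_{H^s}<\infty$, where $H^s$ is the $L^2$ Sobolev space.

\smallskip
\noindent\textbf{(M)} \emph{Mikhlin's condition}, in Besov form:
$\|a\|_{\Ms}:=\sup_{k\in\Z}\|a(2^k\cdot)\Psi\|_{B^s_{\infty,\theta}}<\infty$, where $\theta=\min(1,p)$.

\smallskip
A weight is a measurable function that is positive and finite almost everywhere. Given $\vec w=(w_1,\dots,w_m)$, write $\sigma_i=w_i^{1-p_i'}$ and $\nu=\prod_iw_i^{p/p_i}$. We call $\vec w$ \emph{admissible} for $\mathcal X\in\{\Hs,\Ms\}$ if there is a constant $C$ such that
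\begin{equation}\label{eq:adm}
\|T_a(\vec f\,)\|_{L^p(\nu)}\le C\|a\|_{\mathcal X}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}
\end{equation}
for all $a\in\mathcal X$ and all $f_i\in L^1$ for which \eqref{eq:T} converges absolutely. If the $w_i$ are locally integrable, the uniform boundedness principle shows that this just means that each $T_a$, $a\in\mathcal X$, is bounded.

Our first result describes the weights in H\"ormander's theorem.

\begin{ltheorem}\label{thmA}
Let $m=1$, $1<p<\infty$, $s>n/2$ and $\sigma=w^{1-p'}$. The weight $w$ is admissible for $\Hs$ if and only if there is a constant $C$ such that
\begin{equation}\label{eq:energy}
\bigg(\sum_{h\in\Z^n}\frac1{(1+|h|)^{2s}}\Big[\sum_{x-y=h}\alpha_x\beta_y\av{w}_{q_x}^{1/p}\av{\sigma}_{q_y}^{1/p'}\Big]^2\bigg)^{1/2}\le C\|\alpha\|_{\ell^{p'}}\|\beta\|_{\ell^p}
\end{equation}
for all $k\in\Z$ and all nonnegative sequences $\alpha,\beta$ on $\Z^n$. Here $q_x=2^{-k}(x+[0,1)^n)$.
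\end{ltheorem}

Condition \eqref{eq:energy} involves no cancellation and only one scale at a time. If $\alpha$ and $\beta$ are the indicators of $E$ and $F$, the square of its left side is a weighted count of the solutions of $x-y=x'-y'$ with $x,x'\in E$ and $y,y'\in F$, that is, an additive energy. One might hope to replace it by a condition of Muckenhoupt or reverse H\"older type. Such conditions are invariant under bi-Lipschitz maps, so the next theorem rules this out.

\begin{ltheorem}\label{thmB}
Let $m=1$, $p=2$, $n/2<s<n$ and $\varepsilon>0$. There are a weight $w$ and a $(1+\varepsilon)$-bi-Lipschitz map $\Theta$ of $\R^n$ onto itself such that $w$ is admissible for $\Hs$ and $w\circ\Theta$ is not.
\end{ltheorem}

Under Mikhlin's condition the arithmetic disappears, and we can treat every degree of multilinearity. For a cube $q$ and $1\le i\le m$ set
\[
v_0(q)=\av{\nu}_q^{1/p},\quad v_i(q)=\av{\sigma_i}_q^{1/p_i'},\qquad
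\frac1{t_0}=\Big(\frac1p-\frac12\Big)_+,\quad\frac1{t_i}=\Big(\frac12-\frac1{p_i}\Big)_+ .
\]
Let $\D_\ell(Q)$ be the partition of a cube $Q$ into $2^{\ell n}$ equal cubes, and define
\begin{equation}\label{eq:Phi}
\Phi_{\vec w}(\ell)=\sup_Q\prod_{i=0}^m\Big(\sum_{q\in\D_\ell(Q)}v_i(q)^{t_i}\Big)^{1/t_i},\qquad
[\vec w]_{\APs}=\sup_{\ell\ge0}2^{-\ell s}\Phi_{\vec w}(\ell),
\end{equation}
with a maximum when $t_i=\infty$. The class $\APs$ consists of the $\vec w$ with $[\vec w]_{\APs}<\infty$. The term $\ell=0$ is the usual condition, since $\Phi_{\vec w}(0)^p=[\vec w]_{\AP}$.

\begin{ltheorem}\label{thmC}
Let $m\ge1$, $1<p_1,\dots,p_m<\infty$ and $s>0$. Then $\vec w$ is admissible for $\Ms$ if and only if $\vec w\in\APs$. The best constant in \eqref{eq:adm} lies between $c_1[\vec w]_{\APs}$ and $c_2[\vec w]_{\APs}$, where $c_1>0$ is independent of $\vec w$, and $c_2$ depends on $\vec w$ only through $[\vec w]_{\AP}$.
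\end{ltheorem}

There is no loss of smoothness in Theorems \ref{thmA} and \ref{thmC}. The latter includes $p\le1$, and also the range $s\le mn/2$, which the weighted theorems of \cite{KW,FT,BD,LS,BCDH} do not reach. We do not try to optimize the dependence of $c_2$ on $[\vec w]_{\AP}$.

In Theorem \ref{thmA} we pass from one scale to all scales with the sharp maximal function, in the spirit of the unweighted results of Carbery \cite{Ca} and Seeger \cite{Se}. The usual logarithmic loss is avoided by applying \eqref{eq:energy} at the scale of the cube, rather than that of the frequency. Theorem \ref{thmB} compares an arithmetic progression with a configuration whose differences are distinct. Bi-Lipschitz instability as an obstruction to Muckenhoupt-type conditions was used for two-weight inequalities in \cite{ALSU}.

Theorem \ref{thmC} needs a different method. The $w_i$ need not be locally integrable, so Littlewood--Paley theory is not available in $L^{p_i}(w_i)$. We factor the Littlewood--Paley pieces of each function into a Carleson sequence and a maximal function, in the manner of \cite{FJ,CV}. The main new point is to add up the Carleson sequence over the small cubes inside a large one and to truncate this sum at $1$. This produces a single measure with respect to which H\"older's inequality sums all scales.

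Section \ref{sec:prel} contains background and three lemmas on Carleson sequences. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:AB}, and Theorem \ref{thmC} in Section \ref{sec:C}. In Section \ref{sec:app} we compute critical orders of smoothness and work out the case of power weights.

We write $A\lesssim B$ for $A\le CB$ with $C$ independent of the symbol, the functions and the scales. In the proofs of sufficiency, $C$ may depend on the Muckenhoupt constants of the weights. Cubes have sides parallel to the axes, $L_Q$ is the side length of $Q$, $\D$ is the standard dyadic grid and $\D_k=\{q\in\D:L_q=2^{-k}\}$. For a Schwartz function $\omega$ on $\R^n$ we write $\omega_k=2^{kn}\omega(2^k\cdot)$.

\section{Preliminaries}\label{sec:prel}

\subsection{Multiple weights and Littlewood--Paley theory}
If $\vec w\in\AP$, then $\nu\in A_{mp}$ and $\sigma_i\in A_{mp_i'}$, with constants controlled by $[\vec w]_{\AP}$; see \cite[Theorem 3.6]{LOPTT}. Recall that a weight $\sigma\in A_\infty$ is doubling, and that for $E\subset Q$ each of the ratios $|E|/|Q|$ and $\sigma(E)/\sigma(Q)$ is uniformly small when the other is.

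Fix even Schwartz functions $\varphi,\psi$ on $\R^n$ with compactly supported Fourier transforms, such that $\widehat\varphi$ is supported in $\{|\xi|<1/(2m^2)\}$, $\widehat\psi$ vanishes near $0$, and $\widehat\varphi+\widehat\psi=1$ on $\{|\xi|\le2m\}$. Let $\mathcal F$ be the finite set of all derivatives of order at most $2n$ of $\varphi$, $\psi$ and $\varphi-\varphi_{-1}$.

The square function $Sf=(\sum_k|\psi_k*f|^2)^{1/2}$ is bounded on $L^p(w)$ for $w\in A_p$ \cite{Ku}. We also need the following estimates. Let $\nu\in A_\infty$ and $0<p\le1$, and let $G_k\in L^2$ be finitely many functions with $\widehat{G_k}$ supported in $\{|\xi|\le C2^k\}$. Then
\begin{equation}\label{eq:LP}
\begin{aligned}
\Big\|\sum_k\varphi_k*G_k\Big\|_{L^p(\nu)}&\lesssim\Big\|\sum_k|G_k|\Big\|_{L^p(\nu)},\\
\Big\|\sum_k\psi_k*G_k\Big\|_{L^p(\nu)}&\lesssim\Big\|\Big(\sum_k|G_k|^2\Big)^{1/2}\Big\|_{L^p(\nu)}.
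\end{aligned}
\end{equation}
Both follow from Peetre's inequality $|\omega_k*G_k|\lesssim(M|G_k|^\rho)^{1/\rho}$, valid for every $\rho>0$ and every Schwartz $\omega$, and the weighted vector-valued maximal theorem \cite{AJ}. For the second one, first use the square function characterization of the Hardy space $H^p(\nu)$ \cite{Bui}.

\subsection{Carleson sequences}
A nonnegative sequence $(\lambda_r)_{r\in\D}$ is \emph{Carleson} with constant $\Lambda$ if $\sum_{r\subset P}\lambda_r|r|\le\Lambda|P|$ for all $P\in\D$. In particular $\lambda_r\le\Lambda$. When no constant is mentioned, it is $\lesssim1$. The first lemma is a standard argument of John--Str\"omberg type; compare \cite{FJ}.

\begin{lemma}\label{lem:carl}
Let $\lambda_r\ge0$ and $E_P(\Lambda)=\{x\in P:\sum_{r\subset P}\lambda_r\chi_r(x)>\Lambda\}$.
\begin{enumerate}[\rm(a)]
\item If $|E_P(\Lambda)|\le|P|/2$ for all $P\in\D$, then $\lambda$ is Carleson with constant $2\Lambda$.
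\item If $\lambda$ is Carleson, $\sigma\in A_\infty$ and $F_r\ge0$, then
\[
\sum_r\lambda_rF_r^p\,\sigma(r)\lesssim\Big\|\sup_rF_r\chi_r\Big\|_{L^p(\sigma)}^p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\lambda$ is finitely supported, so that its best Carleson constant $C$ is finite. The set $E_P(\Lambda)$ is the union of the maximal cubes $P'\subset P$ with $\sum_{P'\subset r\subset P}\lambda_r>\Lambda$. The cubes $r\subset P$ lying in no such $P'$ contribute at most $\Lambda|P|$ to $\sum\lambda_r|r|$, and the others at most $C|P|/2$. Hence $C\le\Lambda+C/2$.

(b) By Chebyshev's inequality and the $A_\infty$ property, $\sigma(E_P(\Lambda))\le\sigma(P)/2$ for some $\Lambda\lesssim1$. The proof of (a), with $\sigma$ in place of Lebesgue measure, gives $\sum_{r\subset P}\lambda_r\sigma(r)\le2\Lambda\sigma(P)$. Thus $\sum_{F_r>t}\lambda_r\sigma(r)\le2\Lambda\,\sigma\{\sup_rF_r\chi_r>t\}$, and we integrate in $t$.
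\end{proof}

\begin{lemma}\label{lem:in}
Let $1<p<\infty$, $\sigma\in A_\infty$ and $f\in L^1\cap L^p(\sigma^{1-p})$. There are a Carleson sequence $\lambda$ and numbers $F_r\ge0$ with
$\|\sup_rF_r\chi_r\|_{L^p(\sigma)}\lesssim\|f\|_{L^p(\sigma^{1-p})}$
such that, for $r\in\D_j$ and $\omega\in\mathcal F$,
\[
\sup_r|\omega_j*f|\lesssim F_r\av\sigma_r,\qquad\text{and}\qquad
\sup_r|\omega_j*f|\le\lambda_r^{1/2}F_r\av\sigma_r\quad\text{if }\int\omega=0 .
\]
\end{lemma}

\begin{proof}
Assume $f\neq0$, fix $N>n$ larger than the doubling order of $\sigma$, and put
\[
A_r=\frac1{|r|}\int|f(y)|\Big(1+\frac{\dist(y,r)}{L_r}\Big)^{-N}dy,\qquad
F_r=\sup_{r'\in\D,\ r'\supset r}\frac{A_{r'}}{\av\sigma_{r'}} .
\]
Then $\sup_r|\omega_j*f|\lesssim A_r\le F_r\av\sigma_r$. Summing over the dilates $2^ir'$ gives $F_r\lesssim\inf_rM_\sigma(f/\sigma)$, where $M_\sigma$ is the maximal operator of the doubling measure $\sigma$. This proves the norm estimate.

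Let $\delta_r(f)$ be the maximum of $\sup_r|\omega_j*f|$ over the $\omega\in\mathcal F$ of mean zero, and set $\lambda_r=\delta_r(f)^2/(F_r\av\sigma_r)^2$. We verify the hypothesis of Lemma \ref{lem:carl}(a) for a given $P\in\D$.

The sublinear operator $g\mapsto(\sum_r\delta_r(g)^2\chi_r)^{1/2}$ is of weak type $(1,1)$. Indeed, Sobolev's inequality gives, for $x\in r$,
\[
\delta_r(g)^2\lesssim\sum_\omega\sum_{|\beta|\le n}\int_{[-1,1]^n}|(\partial^\beta\omega)_j*g(x+2^{-j}z)|^2\,dz,
\]
so it is dominated by a standard Hilbert space valued Calder\'on--Zygmund operator. We apply this to $f\chi_{3P}$, whose integral norm is $\lesssim|P|A_P$. For $r\subset P$ we also have $\delta_r(f\chi_{(3P)^c})\lesssim(L_r/L_P)^{N-n}A_P$. Therefore $\sum_{r\subset P}\delta_r(f)^2\chi_r\lesssim A_P^2$ outside a set of measure at most $|P|/4$.

The maximal cubes $r\subset P$ with $\av\sigma_r<c\av\sigma_P$ have total $\sigma$-measure at most $c\,\sigma(P)$. For small $c$ their total Lebesgue measure is thus at most $|P|/4$. If $x$ lies outside them and $x\in r\subset P$, then $F_r\av\sigma_r\ge cF_P\av\sigma_P\ge cA_P$. Hence $\sum_{r\subset P}\lambda_r\chi_r\lesssim1$ on at least half of $P$.
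\end{proof}

The last lemma replaces duality when $p\le1$.

\begin{lemma}\label{lem:out}
Let $\nu\in A_\infty$, $0<\rho\le1$, and let $(c_q)_{q\in\D}$ be nonnegative and finitely supported. There is a Carleson sequence $\lambda$ such that
\[
\int\Big(\sum_qc_q\chi_q\Big)^\rho\nu\lesssim\sum_qc_q^\rho\,\lambda_q^{1-\rho}\,\nu(q).
\]
\end{lemma}

\begin{proof}
Put $G=\sum c_q\chi_q$ and
\[
d_q=\sup_{q'\in\D,\ q'\supset q}\Big(\frac1{\nu(q')}\int_{q'}G^{\rho/2}\nu\Big)^{2/\rho},\qquad\lambda_q=c_q/d_q,
\]
with $\lambda_q=0$ if $c_q=0$. Let $P$ be a dyadic cube on which $G$ does not vanish identically. Then $\sum_{q\subset P}\lambda_q\chi_q\le G/d_P$, and $\nu\{x\in P:G>\Lambda d_P\}\le\Lambda^{-\rho/2}\nu(P)$. So $\lambda$ is Carleson by the $A_\infty$ property and Lemma \ref{lem:carl}(a). The dyadic maximal theorem shows that $D=\sup_qd_q\chi_q$ satisfies $\int D^\rho\nu\le4\int G^\rho\nu$. By H\"older's inequality, $\int G^\rho\nu\le(\int GD^{\rho-1}\nu)^\rho(\int D^\rho\nu)^{1-\rho}$. Consequently
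\[
\int G^\rho\nu\lesssim\int GD^{\rho-1}\nu\le\sum_qc_qd_q^{\rho-1}\nu(q)=\sum_qc_q^\rho\lambda_q^{1-\rho}\nu(q).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmA} and Theorem \ref{thmB}}\label{sec:AB}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $\kappa:\Z^n\to[0,\infty)$ let $\|\kappa\|_s=\|(1+|h|)^s\kappa(h)\|_{\ell^2}$ and
\[
\cP_{k,\kappa}g=\sum_{x,y\in\Z^n}\kappa(x-y)\av{|g|}_{q_y}\chi_{q_x},\qquad q_x=2^{-k}(x+[0,1)^n).
\]
H\"older's inequality $\av{|g|}_q\le\av{|g|^pw}_q^{1/p}\av\sigma_q^{1/p'}$ is sharp, as the truncations of $\sigma$ show. Hence, by duality in $\alpha$ and in $\kappa$, \eqref{eq:energy} is equivalent to
\begin{equation}\label{eq:pos}
\|\cP_{k,\kappa}g\|_{L^p(w)}\le C\|\kappa\|_s\|g\|_{L^p(w)}\qquad\text{for all }k,\ \kappa,\ g .
\end{equation}

\step{Step 1. Necessity.}
Take a Schwartz function $\zeta\ge\chi_{[-1,1]^n}$ with compactly supported Fourier transform. Given $\kappa$, let $K=\sum_h\kappa(h)\zeta(\cdot-h)$ and $a=\widehat K$. Then $T_ag=K*g\ge\cP_{0,\kappa}g$ for $0\le g\in L^1$. Since $\|\cdot\|_{\Hs}$ is invariant under dyadic dilations, \eqref{eq:pos} follows from admissibility once we know that $\|a\|_{\Hs}\lesssim\|\kappa\|_s$.

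As $s>n/2$, we have $\|K\|_1\lesssim\|(1+|z|)^sK\|_2\lesssim\|\kappa\|_s$. The function $a(2^j\cdot)\Psi$ vanishes unless $j\le C$, and its inverse Fourier transform is $\check\Psi*K^{(j)}$, with $K^{(j)}=2^{-jn}K(2^{-j}\cdot)$. Split $K^{(j)}$ at $|z|=1$. The inner part has $L^1$ norm at most $\|K\|_1$. For the outer part we use $\||z|^sK^{(j)}\|_2=2^{j(s-n/2)}\||z|^sK\|_2$. Young's inequality now gives $\|(1+|z|)^s(\check\Psi*K^{(j)})\|_2\lesssim\|\kappa\|_s$, as required.

\step{Step 2. Reductions for the sufficiency.}
Assume \eqref{eq:energy}; implicit constants may now depend on the constant there. Taking $\alpha$ and $\beta$ supported at single points, we see that $\av w_q^{1/p}\av\sigma_{q'}^{1/p'}\lesssim1$ for equal or adjacent cubes $q,q'\in\D_k$. Every cube is covered by $2^n$ mutually adjacent dyadic cubes of comparable size, so $w\in A_p$.

By Fatou's lemma and density, it suffices to bound $Tf=\sum_kK_k*f$, where the sum is finite, $\widehat{K_k}=a\Psi(2^{-k}\cdot)$, $\|a\|_{\Hs}=1$, and $f$ is bounded with compact support. Condition \eqref{eq:energy} is unchanged when $(p,w)$ is replaced by $(p',\sigma)$, and $T^*$ has the same form as $T$. We may therefore assume that $p\ge2$. With $f_k=\psi_k*f$ we have $K_k*f=K_k*f_k$ and
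\begin{equation}\label{eq:ellp}
\sum_k\|f_k\|_{L^p(w)}^p\le\|Sf\|_{L^p(w)}^p\lesssim\|f\|_{L^p(w)}^p .
\end{equation}

Write $K_k=2^{kn}H_k(2^k\cdot)$, so that $\|(1+|z|)^sH_k\|_2\lesssim1$. For $j\in\Z$ and $i\ge0$ define
\[
\kappa_k(h)=\sup_{h+[-1,1]^n}\big(|H_k|+|\nabla H_k|\big),\qquad
\kappa_{j,i}(h)=\chi_{\{|h|_\infty\ge2\}}\int_{2^i(h+[-1,1]^n)}|H_{j+i}| .
\]
We have $H_k=H_k*\psi$, and $|z|\gtrsim2^i|h|$ on the last domain of integration. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:kappa}
\|\kappa_k\|_s\lesssim1,\qquad\|\kappa_{j,i}\|_s\lesssim2^{-i(s-n/2)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:grad}
|K_k*f_k|+2^{-k}|\nabla K_k*f_k|\le\cP_{k,\kappa_k}f_k .
\end{equation}
In particular $Tf\in L^2\cap L^p(w)$.

\step{Step 3. The sharp maximal function.}
Choose $u>1$ with $u<p$ and $w\in A_{p/u}$. Let $z\in P\in\D_j$, and split
\[
Tf=\sum_{k<j}K_k*f_k+\sum_{k\ge j}K_k*(f_k\chi_{3P})+\sum_{k\ge j}K_k*(f_k\chi_{(3P)^c}).
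\]
For $k<j$ the function $\cP_{k,\kappa_k}f_k$ is constant on $P$. By \eqref{eq:grad}, the oscillation of the first sum on $P$ is $\lesssim\sum_{k<j}2^{k-j}\cP_{k,\kappa_k}f_k(z)$.

H\"ormander's unweighted theorem for the kernels $\sum\pm K_k$, together with Khintchine's inequality and duality, gives $\|\sum K_k*g_k\|_u\lesssim\|(\sum|g_k|^2)^{1/2}\|_u$. So the modulus of the second sum has average $\lesssim\av{(Sf)^u}_{3P}^{1/u}$ on $P$.

For the third sum let $k=j+i$ and $P=q_x$, the cubes $q_y$ being those of $\D_j$. By Fubini's theorem,
\[
\av{|K_k*(f_k\chi_{(3P)^c})|}_P\le\sum_y\kappa_{j,i}(x-y)\av{|f_k|}_{q_y}=\cP_{j,\kappa_{j,i}}f_{j+i}(z).
\]
Altogether, the dyadic sharp maximal function satisfies
\[
M^{\sharp}_{\D}(Tf)\lesssim\Big(\sum_k(\cP_{k,\kappa_k}f_k)^p\Big)^{1/p}+\big(M[(Sf)^u]\big)^{1/u}+\sum_{i\ge0}\Big(\sum_j(\cP_{j,\kappa_{j,i}}f_{j+i})^p\Big)^{1/p}.
\]
By \eqref{eq:pos}, \eqref{eq:ellp} and \eqref{eq:kappa}, the right side has $L^p(w)$ norm $\lesssim\|f\|_{L^p(w)}$. The Fefferman--Stein inequality $\|Tf\|_{L^p(w)}\lesssim\|M_\D^\sharp(Tf)\|_{L^p(w)}$ (see \cite[Chapter 7]{Du}) finishes the proof.
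\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We construct both weights and test them with \eqref{eq:energy}.

\step{Step 1. Construction.}
Fix $s<\gamma<n$. For a large integer $N$ define $\rho$ and $R$ by
\[
R=10N^2\rho,\qquad\rho^\gamma=R^s .
\]
Identify $\R$ with the first coordinate axis, and for $1\le\mu\le N$ put
\[
b_\mu=5N\rho\mu,\qquad a_\mu=R+5(N+1)\rho\mu,\qquad a'_\mu=R+5N\rho\mu .
\]
The $N^2$ differences $a_\mu-b_{\mu'}=R+5\rho(\mu+N(\mu-\mu'))$ are distinct and $5\rho$-separated, and lie in $[R/2,3R/2]$. In contrast, the differences $a'_\mu-b_{\mu'}$ take only $2N-1$ values.

Perform this construction with $N=N_j=2^jN_0$, $j\ge1$, and translate the $j$th configuration by $D_j$ along the axis, where $D_j$ increases rapidly. Define
\[
u(z)=\max\big(1,\rho_j^\gamma(1+|z-a|)^{-\gamma}\big)\quad\text{on }B(a,\rho_j)
\]
for each point $a=D_j+a_\mu$, and $u=1$ elsewhere. Define $v$ in the same way from the points $D_j+b_\mu$, and let $w=u/v$.

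Both $u$ and $v$ are in $A_1$. Indeed, the balls $B(a,2\rho_j)$ are disjoint, and $u$ has bounded average on each $B(a,\rho_j)$. If a ball $B\ni z$ meets $B(a,\rho_j)$ and $z\notin B(a,2\rho_j)$, then $B(a,\rho_j)\subset5B$. All such bumps together contribute $O(1)$ to $\av u_B$. At most one other bump meets $B$, and it contributes $O(u(z))$ because $(1+|z|)^{-\gamma}\in A_1$.

Let $\vartheta:\R\to\R$ be the identity outside the intervals $D_j+[R_j,2R_j]$, the translation by $5\rho_j\mu$ on $D_j+[a'_\mu-\rho_j,a'_\mu+\rho_j]$, and the affine interpolation in between. Its slopes are $1+O(1/N_0)$. Thus $\Theta(z)=(\vartheta(z_1),z_2,\dots,z_n)$ is $(1+\varepsilon)$-bi-Lipschitz for large $N_0$. The weight $w\circ\Theta$ is obtained from $w$ by replacing every $a_\mu$ with $a'_\mu$.

\step{Step 2. The weight $w\circ\Theta$ is not admissible.}
Take $k=0$ and one configuration. Let $\alpha$ and $\beta$ be the indicators of the sets of $N$ unit cubes containing its points $a'_\mu$ and $b_\mu$, respectively. For each pair of these cubes, the product of the two weight factors in \eqref{eq:energy} is comparable to $\rho^\gamma=R^s$. The $N^2$ differences $x-y$ take $O(N)$ values, all of size comparable to $R$. By the Cauchy--Schwarz inequality the left side of \eqref{eq:energy} is $\gtrsim N^{3/2}$, whereas $\|\alpha\|_2\|\beta\|_2=N$.

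\step{Step 3. The weight $w$ is admissible.}
Let $U=u\chi_{\{u>1\}}$ and $V=v\chi_{\{v>1\}}$. Distinguishing the cases $v(z')=1$, $u(z)=1$ and the remaining one, we find
\[
\frac{w(z)}{w(z')}\le\frac{u(z)}{u(z')}+\frac{v(z')}{v(z)}+U(z)V(z').
\]
Let $\Gamma_{x,y}$ be $(1+|x-y|)^{-2s}$ times the average over $q_x\times q_y$ of one of the three terms on the right. We must show that
\[
\sum_h\Big(\sum_{x-y=h}\alpha_x\beta_y\Gamma_{x,y}^{1/2}\Big)^2\lesssim\|\alpha\|_2^2\|\beta\|_2^2 .
\]
By the Cauchy--Schwarz inequality, it is enough that one of the quantities
\[
\sup_y\sum_x\Gamma_{x,y},\qquad\sup_x\sum_y\Gamma_{x,y},\qquad\sup_h\sum_{x-y=h}\Gamma_{x,y}
\]
be bounded uniformly in $k$. Since $2s>n$ and $u\in A_1$,
\[
\sum_x(1+|x-y|)^{-2s}\av u_{q_x}\lesssim\inf_{q_y}Mu\lesssim\av{u^{-1}}_{q_y}^{-1}.
\]
So the first quantity is bounded for the first term, and by symmetry the second is bounded for the second term.

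For the third term let $W(z)=\int U(z+z')V(z')\,dz'$. With $L=2^{-k}$ we have $\sum_{x-y=h}\av U_{q_x}\av V_{q_y}\le L^{-2n}\int_{B(Lh,\sqrt nL)}W$. It therefore suffices to prove that
\begin{equation}\label{eq:W}
\int_{B(z,L)}W\lesssim L^{2n-2s}(L+|z|)^{2s}\qquad(z\in\R^n,\ L>0).
\end{equation}
Write $W=\sum_{i,j}W_{ij}$ according to the configurations from which $U$ and $V$ are taken. The bound $\|W_{ij}\|_\infty$ does not depend on the translations. If $D_j$ grows fast enough, we thus have $\sum_{i\ne j}W_{ij}(z)\le|z|^n$. This function satisfies \eqref{eq:W} because $2s>n$.

Since $n/2<\gamma<n$, the function $W_{jj}$ is dominated by a constant times the sum of the functions
\[
\rho_j^{2\gamma}(1+|z-c|)^{n-2\gamma}\chi_{B(c,2\rho_j)}(z),\qquad c=a_\mu-b_{\mu'} .
\]
Their supports are disjoint and lie in $\{|z|\ge R_j/4\}$. If $L\le\rho_j$, then $B(z,L)$ meets $O(1)$ of them, and
\[
\int_{B(z,L)}W_{jj}\lesssim\rho_j^{2\gamma}\min(L^n,L^{2n-2\gamma})\le R_j^{2s}L^{2n-2s}.
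\]
If $L>\rho_j$, the integral is $\lesssim(L/\rho_j)^n\rho_j^{2n}\le R_j^nL^n$. It vanishes unless $R_j\le4(L+|z|)$. Summing over the geometric sequence $R_j$ gives \eqref{eq:W}.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec:C}

Steps 1--5 prove the sufficiency and Step 6 the necessity. We write $\xi_0=-(\xi_1+\dots+\xi_m)$ and $\sigma_0=\nu$. When $p>1$ we also put $p_0=p'$ and $w_0=\nu^{1-p'}$; then $v_0$ and $t_0$ are given by the same formulas as the other $v_i$ and $t_i$. Fourier inversion and Young's inequality give, for distinct $i_1,i_2\in\{0,\dots,m\}$,
\begin{equation}\label{eq:young}
\Big|\int T_b(h_1,\dots,h_m)h_0\Big|\le\|b\|_\infty\|h_{i_1}\|_2\|h_{i_2}\|_2\prod_{i\ne i_1,i_2}\|\widehat{h_i}\|_1 .
\end{equation}

\step{Step 1. Decomposition of the operator.}
Let $\vec w\in\APs$, so that $\sigma_0,\dots,\sigma_m\in A_\infty$. Assume $\|a\|_{\Ms}=1$, $f_i\in L^1$ and $\|f_i\|_{L^{p_i}(w_i)}=1$. Put $a_k=a\Psi(2^{-k}\cdot)$. By Fatou's lemma it suffices to estimate finite sums $\sum_kT_{a_k}(\vec f\,)$.

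On the support of $a_k$ we have $\prod_{i=0}^m(\widehat\varphi+\widehat\psi)(2^{-k}\xi_i)=1$, and at least two of $|\xi_0|,\dots,|\xi_m|$ are $\ge2^k/(2m^2)$. Expanding the product, we are reduced to estimating
\begin{equation}\label{eq:piece}
\sum_k\phi^0_k*T_{a_k}(\phi^1_k*f_1,\dots,\phi^m_k*f_m),
\end{equation}
where $\phi^i=\psi$ for $i\in I$ and $\phi^i=\varphi$ otherwise, and $I\subset\{0,\dots,m\}$ is a fixed set with at least two elements.

By the definition of the Besov norm, $a_k=\sum_{\ell\ge0}a_{k,\ell}$ uniformly, where the kernel $\check a_{k,\ell}$ is supported in $\{|y|\le2^{\ell-k}\}$ and
\begin{equation}\label{eq:eps}
\epsilon_{k,\ell}:=(2^{\ell s}\|a_{k,\ell}\|_\infty)^\theta\quad\text{satisfies}\quad\sup_k\sum_\ell\epsilon_{k,\ell}\lesssim1 .
\end{equation}

A \emph{block} is a triple $B=(k,\ell,Q)$ with $\ell\ge0$ and $Q\in\D_{k-\ell}$. For $0\le j\le\ell$ and $0\le i\le m$ put
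\[
\cR_j(B)=\{r\in\D_{k-j}:r\subset5Q\},\qquad V_B^i=\|v_i\|_{\ell^{t_i}(\cR_0(B))}.
\]
Each $r\in\cR_j(B)$ contains some $q\in\cR_0(B)$ with $v_i(q)\ge v_i(r)$. Also, $\cR_0(B)\subset\D_{\ell+3}(\widetilde Q)$ for a cube $\widetilde Q$ of side $8L_Q$. Hence
\begin{equation}\label{eq:V}
\|v_i\|_{\ell^{t_i}(\cR_j(B))}\le V_B^i,\qquad\prod_{i=0}^mV_B^i\le2^{(\ell+3)s}[\vec w]_{\APs}.
\end{equation}

Apply Lemma \ref{lem:in} to each $(f_i,\sigma_i,p_i)$, $1\le i\le m$, obtaining $\lambda^i$ and $F^i$. A further Carleson sequence $\lambda^0$ will be specified in Steps 4 and 5, independently of the blocks. Set $\lambda=\sum_{i=0}^m\lambda^i$ and
\[
\mu_B=\min\Big(1,\sum_{q\in\cR_0(B)}\lambda_q\Big).
\]

\step{Step 2. Local norms.}
In this step and the next we fix one of the functions $f_i$ and drop the index $i$. In particular $p$ stands for $p_i$. Put $\tilde f_r=F_r\av\sigma_r$ and
\[
X_{B,j}=\Big(\sum_{r\in\cR_j(B)}\lambda_r\tilde f_r^2\Big)^{1/2},\qquad
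Y_B=\frac1{V_B}\Big(\frac{X_{B,0}}{\mu_B^{1/2}}+\sum_{j=0}^\ell X_{B,j}+\max_{r\in\cR_\ell(B)}\tilde f_r\Big),
\]
with $0/0=0$. Let $\zeta$ be smooth and supported in $5Q$, with $|\partial^\beta\zeta|\lesssim L_Q^{-|\beta|}$. Let $\omega$ be a derivative of order at most $n$ of $\varphi$ or $\psi$, and put $h=\zeta\cdot(\omega_k*f)$. We claim that
\begin{equation}\label{eq:local}
\|\widehat h\|_1\lesssim V_BY_B,\qquad\text{and}\qquad
\|\widehat h\|_1+2^{kn/2}\|h\|_2\lesssim\mu_B^{1/2}V_BY_B\quad\text{if }\int\omega=0 .
\end{equation}

Use $\|\widehat g\|_1\lesssim L^{-n/2}\sum_{|\beta|\le n}L^{|\beta|}\|\partial^\beta g\|_2$ with $L=2^{j-k}\le L_Q$. For any Schwartz function $\eta$ and $0\le j\le\ell$, it gives
\[
\big\|\big(\zeta\cdot(\eta_{k-j}*f)\big)^\wedge\big\|_1\lesssim\sum_{|\beta|\le n}\Big(\sum_{r\in\cR_j(B)}\sup_r|(\partial^\beta\eta)_{k-j}*f|^2\Big)^{1/2}.
\]
If $\int\omega=0$, take $\eta=\omega$ and $j=0$. Lemma \ref{lem:in} bounds the right side, and also $2^{kn/2}\|h\|_2$, by a multiple of $X_{B,0}$. Otherwise $\omega=\varphi$, and we write $\varphi_k=\varphi_{k-\ell}+\sum_{j<\ell}(\varphi-\varphi_{-1})_{k-j}$. The first term contributes $\lesssim\max_{\cR_\ell(B)}\tilde f_r$, since $\cR_\ell(B)$ has $5^n$ elements, and the $j$th term of the sum contributes $\lesssim X_{B,j}$. This proves \eqref{eq:local}.

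\step{Step 3. Summation over blocks.}
The central estimate is
\begin{equation}\label{eq:key}
\sum_{B=(k,\ell,Q)}\epsilon_{k,\ell}\,\mu_B\,2^{-kn}\,Y_B^p\lesssim1 .
\end{equation}
In view of \eqref{eq:eps}, it is enough to fix an arbitrary function $k\mapsto\ell(k)$, to keep only the blocks $(k,\ell(k),Q)$, and to prove \eqref{eq:key} for them without the factors $\epsilon_{k,\ell}$. For each $j$, a dyadic cube then belongs to $\cR_j(B)$ for at most $5^n$ blocks.

Put $x_r=F_r^p\sigma(r)$, so that $\tilde f_r=|r|^{-1/p}x_r^{1/p}v(r)$, and let
\[
S_{B,j}=\sum_{r\in\cR_j(B)}\lambda_rx_r,\qquad M_B=\max_{0\le j\le\ell}\ \max_{r\in\cR_j(B)}2^{-jn}x_r .
\]
We first show that
\begin{equation}\label{eq:SM}
\sum_BS_{B,j}\lesssim1\quad\text{for each }j,\qquad\sum_B\mu_BM_B\lesssim1 .
\end{equation}
The first inequality is Lemma \ref{lem:carl}(b). For the second, let $r(B)$ be a cube at which $M_B$ is attained. Then
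\[
\sum_B\mu_BM_B=\sum_r\lambda'_rx_r,\qquad\lambda'_r=\frac1{|r|}\sum_{B:\,r(B)=r}\mu_B2^{-kn},
\]
so it suffices to see that $\lambda'$ is Carleson. Let $P\in\D$. If $r(B)\subset P$, then $2^{-k}\le L_P$ and $5Q$ meets $P$. Among these blocks, those with $L_Q\le L_P$ satisfy $5Q\subset11P$. Since $\mu_B2^{-kn}\le\sum_{q\in\cR_0(B)}\lambda_q|q|$, their contribution to $\sum_{r\subset P}\lambda'_r|r|$ is at most
\[
5^n\sum_{q\subset11P,\ L_q\le L_P}\lambda_q|q|\lesssim|P| .
\]
There are at most $5^n$ blocks with $L_Q>L_P$ for each $k$. Since $\mu_B\le1$, they contribute at most $5^n\sum_{2^{-k}\le L_P}2^{-kn}\lesssim|P|$. This proves \eqref{eq:SM}.

Let $\bar p=\max(p,2)$ and $\delta=p/\bar p\in(0,1]$, so that $1/2=1/t+1/\bar p$. By H\"older's inequality, \eqref{eq:V} and $\lambda_r\lesssim1$,
\[
2^{-kn}\Big(\frac{X_{B,j}}{V_B}\Big)^p\le2^{-jn}\Big(\sum_{r\in\cR_j(B)}\lambda_r^{\bar p/2}x_r^{1/\delta}\Big)^\delta\lesssim(2^{-jn}S_{B,j})^\delta M_B^{1-\delta}.
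\]
Another application of H\"older's inequality, with \eqref{eq:SM} and $\mu_B\le1$, yields
\begin{equation}\label{eq:X}
\sum_B\mu_B2^{-kn}(X_{B,j}/V_B)^p\lesssim2^{-jn\delta}.
\end{equation}
By Minkowski's inequality this controls the middle term of $Y_B$. Next, for every $j$ and every $r\in\cR_j(B)$,
\begin{equation}\label{eq:max}
2^{-kn}(\tilde f_r/V_B)^p\le2^{-jn}x_r\le M_B .
\end{equation}
Together with \eqref{eq:SM}, this controls the last term. For the first term, use \eqref{eq:X} on the blocks with $\mu_B=1$. On the other blocks $X_{B,0}\le\mu_B^{1/2}\max_{\cR_0(B)}\tilde f_q$, and \eqref{eq:max} applies again. This proves \eqref{eq:key}.

\step{Step 4. The case $p>1$.}
We pair \eqref{eq:piece} with a bounded, compactly supported $f_0$ of norm one in $L^{p_0}(w_0)$. Let $\lambda^0$ and $F^0$ be given by Lemma \ref{lem:in}, so that Steps 2 and 3 apply to $f_0$ as well.

For fixed $k,\ell$ choose a smooth partition of unity $(\zeta^0_Q)_{Q\in\D_{k-\ell}}$ with $\zeta_Q^0$ supported in $2Q$. For $i\geq1$ choose cutoffs $\zeta_Q^i$ equal to $1$ on $4Q$ and supported in $5Q$. All of them are taken as in Step 2. Put $h_B^i=\zeta_Q^i\cdot(\phi^i_k*f_i)$. Because of the support of $\check a_{k,\ell}$, the pairing equals
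\[
\sum_B\int T_{a_{k,\ell}}(h_B^1,\dots,h_B^m)\,h_B^0 .
\]
Apply \eqref{eq:young} with $i_1,i_2\in I$, and then \eqref{eq:local} and \eqref{eq:V}. The modulus of the term indexed by $B$ is at most a constant times
\[
\|a_{k,\ell}\|_\infty\,\mu_B2^{-kn}\prod_{i=0}^mV_B^iY_B^i\lesssim[\vec w]_{\APs}\,\epsilon_{k,\ell}\,\mu_B2^{-kn}\prod_{i=0}^mY_B^i .
\]
Since $\sum_{i=0}^m1/p_i=1$, H\"older's inequality and \eqref{eq:key} bound the sum by a multiple of $[\vec w]_{\APs}$.

\step{Step 5. The case $p\le1$.}
Let $u=2$ if $0\in I$ and $u=1$ otherwise. Put $G_{k,\ell}=T_{a_{k,\ell}}(\phi^1_k*f_1,\dots,\phi^m_k*f_m)$, and for $q\in\D_k$ let $c_{q,\ell}=\sup_q|G_{k,\ell}|$ and $c_q=\sup_q|\sum_\ell G_{k,\ell}|$. By \eqref{eq:LP}, we have to bound $\int(\sum_qc_q^u\chi_q)^{p/u}\nu$. By monotone convergence we may keep only finitely many $q$. Let $\lambda^0$ be given by Lemma \ref{lem:out} for the sequence $(c_q^u)$ and $\rho=p/u$. As $c_q^p\le\sum_\ell c_{q,\ell}^p$, we obtain
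\begin{equation}\label{eq:small}
\int\Big(\sum_qc_q^u\chi_q\Big)^{p/u}\nu\lesssim\sum_B\ \sum_{q\in\D_\ell(Q)}c_{q,\ell}^p\,\lambda_q^{1-p/u}\,\nu(q).
\end{equation}

Fix a block. Sobolev's inequality on each $q$ gives
\[
\Big(\sum_{q\in\D_\ell(Q)}c_{q,\ell}^2\Big)^{1/2}\lesssim2^{kn/2}\sum_{|\beta|\le n}2^{-k|\beta|}\|\partial^\beta G_{k,\ell}\|_{L^2(Q)} .
\]
By Leibniz's rule and the support of the kernel, $2^{-k|\beta|}\partial^\beta G_{k,\ell}$ agrees on $Q$ with a sum of boundedly many functions $T_{a_{k,\ell}}(h_1,\dots,h_m)$, where $h_i=\zeta_Q^i\cdot((\partial^{\beta_i}\phi^i)_k*f_i)$ and the cutoffs are those of Step 4. At least $2/u$ of the indices $1,\dots,m$ belong to $I$. We use \eqref{eq:young} with $i_1=0$ and $i_2\in I\setminus\{0\}$ to estimate the $L^2$ norm. With \eqref{eq:local}, this gives
\[
\Big(\sum_{q\in\D_\ell(Q)}c_{q,\ell}^2\Big)^{1/2}\lesssim\|a_{k,\ell}\|_\infty\,\mu_B^{1/u}\prod_{i=1}^mV_B^iY_B^i .
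\]
For $q\in\D_\ell(Q)$ we have $\lambda_q\lesssim\mu_B$ and $\nu(q)=2^{-kn}v_0(q)^p$. Since $1/p=1/2+1/t_0$, H\"older's inequality and \eqref{eq:V} bound the inner sum in \eqref{eq:small} by a constant times
\[
\mu_B^{1-p/u}2^{-kn}(V_B^0)^p\Big(\sum_{q\in\D_\ell(Q)}c_{q,\ell}^2\Big)^{p/2}\lesssim[\vec w]_{\APs}^p\,\epsilon_{k,\ell}\,\mu_B2^{-kn}\prod_{i=1}^m(Y_B^i)^p .
\]
Finally $\sum_{i=1}^mp/p_i=1$, so H\"older's inequality and \eqref{eq:key} complete the proof of the sufficiency.

\step{Step 6. Necessity.}
Suppose that \eqref{eq:adm} holds for $\Ms$ with constant $C_*$. In this step the implicit constants do not depend on the weights, and the relation between $\nu$ and the $w_i$ is not used. Replacing each $\sigma_i$, $0\le i\le m$, by $\min(\sigma_i,M)$ decreases $\nu$ and increases $w_1,\dots,w_m$. We may thus assume that the $\sigma_i$ are bounded, and let $M\to\infty$ at the end.

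Fix $Q$ and $\ell$, and let $R=2^\ell$. The test symbol will be smooth and satisfy $|\xi|^{|\beta|}|\partial^\beta b(\xi)|\lesssim_\beta R^{|\beta|}$ for all $\beta$. This property is invariant under dilations. It implies $\|b\|_{\Ms}\lesssim R^s$, because the $j$th Littlewood--Paley piece of $b(2^k\cdot)\Psi$ is $O(\min(1,(2^{-j}R)^d))$ for every $d$. We may therefore assume that $Q=[0,R)^n$, so that $\D_\ell(Q)$ consists of unit cubes.

Given nonzero nonnegative sequences $c_0,\dots,c_m$ on $\D_\ell(Q)$ and independent random signs, let
\[
f_i=\sum_{q\in\D_\ell(Q)}\pm c_i(q)\frac{\sigma_i\chi_q}{\sigma_i(q)},\qquad H(\xi)=\prod_{i=0}^m\widehat{f_i}(\xi_i).
\]
For $1\le i\le m$, and also for $i=0$ when $p>1$, we have
\begin{equation}\label{eq:test}
\|f_i\|_{L^{p_i}(w_i)}=\|c_i/v_i\|_{\ell^{p_i}},\qquad\sup_{c_i}\frac{\|c_i\|_{\ell^2}}{\|c_i/v_i\|_{\ell^{p_i}}}=\|v_i\|_{\ell^{t_i}(\D_\ell(Q))}.
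\end{equation}
The Fourier transform of a probability density on a unit cube has modulus at least $1/2$ in a fixed neighbourhood of the origin. By Khintchine's inequality and independence, $\mathbb E|H(\xi)|\gtrsim\prod_{i=0}^m\|c_i\|_2$ on a fixed ball $\Omega\subset\R^{mn}$. We choose signs for which $\int_\Omega|H|\gtrsim\prod_{i=0}^m\|c_i\|_2$.

The inverse Fourier transform of $H$ is supported in $[-R,R]^{mn}$. Take an even Schwartz function $\eta$ on $\R^{mn}$ with $\widehat\eta=1$ on $[-1,1]^{mn}$, and set
\[
b=\big(\chi_\Omega\,\overline{\operatorname{sgn}H}\big)*R^{mn}\eta(R\,\cdot).
\]
Then $|\partial^\beta b(\xi)|\lesssim_{\beta,N}R^{|\beta|}(1+|\xi|)^{-N}$ for all $\beta$ and $N$. Since $H*R^{mn}\eta(R\,\cdot)=H$, the function $G=T_b(f_1,\dots,f_m)$ satisfies
\begin{equation}\label{eq:lower}
\int Gf_0=\int bH=\int_\Omega|H|\gtrsim A\|c_0\|_2,\qquad A:=\prod_{i=1}^m\|c_i\|_2 .
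\end{equation}
We claim that, for a suitable $c_0$,
\begin{equation}\label{eq:claim}
\|G\|_{L^p(\nu)}\gtrsim A\|v_0\|_{\ell^{t_0}(\D_\ell(Q))} .
\end{equation}
For $p>1$ this follows from \eqref{eq:lower}, H\"older's inequality and \eqref{eq:test}.

For $p\le1$ put $g_q=\sup_q|G|$. Sobolev's inequality on unit cubes and its dual give $\|g\|_{\ell^2}\lesssim\|G\|_{H^n}$ and $\|f_i\|_{H^{-n}}\lesssim\|c_i\|_2$. Thus $(1+|\xi_i|)^{-2n}\widehat{f_i}$ has $L^1$ and $L^2$ norms $\lesssim\|c_i\|_2$. The decay of $b$ and Young's inequality then yield $\|g\|_{\ell^2}\lesssim A$. Let $\vartheta=t_0/2\in(0,1]$, so that $1=\vartheta/p+(1-\vartheta)/2$, and take $c_0=v_0^\vartheta$. By H\"older's inequality on $q$,
\[
\frac{c_0(q)}{\nu(q)}\int_q|G|\nu\le\Big(\int_q|G|^p\nu\Big)^{\vartheta/p}g_q^{1-\vartheta}.
\]
Summing over $q$ and using \eqref{eq:lower}, we get $A\|v_0\|_{\ell^{t_0}}^\vartheta\lesssim\|G\|_{L^p(\nu)}^\vartheta A^{1-\vartheta}$, which is \eqref{eq:claim}.

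On the other hand, \eqref{eq:adm} gives $\|G\|_{L^p(\nu)}\lesssim C_*R^s\prod_{i=1}^m\|c_i/v_i\|_{\ell^{p_i}}$. Combining this with \eqref{eq:claim} and optimizing over $c_1,\dots,c_m$ by \eqref{eq:test}, we conclude that $\Phi_{\vec w}(\ell)\lesssim C_*2^{\ell s}$. Theorem \ref{thmC} is proved.\qed

\section{Applications to multipliers of limited smoothness}\label{sec:app}

\subsection{Linear Fourier multipliers}
The additive energy $\mathsf E(E,F)$ of two finite sets $E,F\subset\Z^n$ is the number of solutions of $x-y=x'-y'$ with $x,x'\in E$ and $y,y'\in F$. Define
\[
\mathcal E_w(R)=\sup\frac{\mathsf E(E,F)^{1/2}}{(\#E)^{1/p'}(\#F)^{1/p}}\,\min_{x\in E}\av w_{q_x}^{1/p}\,\min_{y\in F}\av\sigma_{q_y}^{1/p'},
\]
where the supremum runs over all $k\in\Z$ and all nonempty $E,F$ with $\operatorname{diam}(E\cup F)\le R$.

\begin{theorem}
Let $1<p<\infty$ and $w\in A_p$. The infimum of the $s>n/2$ for which $w$ is admissible for $\Hs$ equals
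\[
\max\Big(\frac n2,\ \limsup_{R\to\infty}\frac{\log\mathcal E_w(R)}{\log R}\Big).
\]
\end{theorem}

\begin{proof}
Testing \eqref{eq:energy} on indicators gives $\mathcal E_w(R)\lesssim R^s$ for $R\ge1$.

Conversely, let $\alpha$ and $\beta$ have norm one and be supported in a set of diameter $C2^\ell$. Each is majorized by a sum of $O(1+\ell)$ multiples of indicators, all of norm $O(1)$. Since $w$ and $\sigma$ are doubling, the numbers $\av w_{q_x}$ and $\av\sigma_{q_y}$ fall into $O(1+\ell)$ dyadic ranges on this set. Hence the $\ell^2$ norm in $h$ of the bracket in \eqref{eq:energy} is $\lesssim(1+\ell)^4\mathcal E_w(C2^\ell)$.

For general $\alpha,\beta$ and $|h|\le2^\ell$, cut $\Z^n$ into cubes of side $2^\ell$. Only equal or adjacent cubes interact, so the same bound follows from H\"older's inequality. Thus \eqref{eq:energy} holds as soon as $\sum_\ell(1+\ell)^42^{-\ell s}\mathcal E_w(2^\ell)<\infty$.
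\end{proof}

\begin{remark}
The classes $\APs$ are bi-Lipschitz invariant. If $\Theta$ is bi-Lipschitz, then $\Theta(Q)$ lies in a cube $\widetilde Q$ of side $2^cL_Q$. Each $\Theta(q)$, $q\in\D_\ell(Q)$, meets boundedly many cubes of $\D_{\ell+c}(\widetilde Q)$, and conversely. Hence $\Phi_{\vec w\circ\Theta}(\ell)\lesssim\Phi_{\vec w}(\ell+c)$, and Theorem \ref{thmB} has no analogue for $\Ms$.
\end{remark}

\subsection{Multilinear Fourier multipliers}
For an integer $d\ge1$ consider the classical condition, which is the one used for bilinear multipliers in \cite{BCDH}:
\begin{equation}\label{eq:mik}
|\partial^\beta a(\xi)|\le|\xi|^{-|\beta|},\qquad|\beta|\le d,\quad\xi\in\R^{mn}\setminus\{0\}.
\end{equation}

\begin{theorem}\label{thm:crit}
Let $\vec w\in\AP$ and $s(\vec w)=\limsup_{\ell\to\infty}\ell^{-1}\log_2\Phi_{\vec w}(\ell)$. The operators $T_a$ with $a$ as in \eqref{eq:mik} are uniformly bounded from $L^{p_1}(w_1)\times\dots\times L^{p_m}(w_m)$ to $L^p(\nu)$ if $d>s(\vec w)$, and they are not if $d<s(\vec w)$.
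\end{theorem}

\begin{proof}
Combine Theorem \ref{thmC} with the embeddings $B^d_{\infty,\theta}\subset C^d\subset B^s_{\infty,\theta}$, $s<d$.
\end{proof}

The classes used in earlier work fit into the new scale as follows.

\begin{prop}
If $1\le\tau\le2$ and $\tau<\min_ip_i$, then $\Phi_{\vec w}(\ell)\le2^{\ell mn/\tau}[\vec w]_{A_{\vec P/\tau}}^{1/p}$. Moreover, $\APs=\AP$ if and only if $s\ge mn$.
\end{prop}

\begin{proof}
For $1\le i\le m$ let $1/e_i=1/\tau-1/p_i$, so that $p_i'\le e_i\le t_i$. By Jensen's inequality,
\[
\|v_i\|_{\ell^{t_i}(\D_\ell(Q))}\le\|v_i\|_{\ell^{e_i}(\D_\ell(Q))}\le2^{\ell n/e_i}\av{w_i^{-e_i/p_i}}_Q^{1/e_i}.
\]
Similarly $\|v_0\|_{\ell^{t_0}}\le\|v_0\|_{\ell^p}=2^{\ell n/p}\av\nu_Q^{1/p}$. The product of these bounds gives the first assertion. The case $\tau=1$ shows that $\APs=\AP$ for $s\ge mn$.

For the converse fix distinct points $z_0,\dots,z_m$ and a small $\varepsilon>0$. Let $\gamma_{00}=n/p-\varepsilon$, $\gamma_{jj}=n/p_j'-\varepsilon$ for $j\ge1$, and $\gamma_{ij}=-\gamma_{jj}/m$ for $i\neq j$. Put $w_i=\prod_j\min(1,|x-z_j|)^{p_i\gamma_{ij}}$. For all $0\le i\le m$ and all cubes $q$,
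\[
v_i(q)\approx\prod_j\min\big(1,L_q+\dist(z_j,q)\big)^{-\gamma_{ij}} .
\]
Since $\sum_i\gamma_{ij}=0$, we have $\vec w\in\AP$. Taking a cube $Q$ that contains all the $z_j$, we find $\Phi_{\vec w}(\ell)\gtrsim2^{\ell\sum_j\gamma_{jj}}=2^{\ell(mn-(m+1)\varepsilon)}$.
\end{proof}

\subsection{Power weights}
Let $w_i=|x|^{p_i\gamma_i}$ and $\gamma_0=-(\gamma_1+\dots+\gamma_m)$. Then $\vec w\in\AP$ exactly when $\gamma_0<n/p$ and $\gamma_i<n/p_i'$ for $1\le i\le m$.

\begin{theorem}
Let $\vec w\in\AP$ be a tuple of power weights. Then
\[
s(\vec w)=\sum_{i=0}^m\max\Big(\frac n{t_i},\gamma_i\Big).
\]
For $s>0$, the tuple $\vec w$ is admissible for $\Ms$ if and only if either $s>s(\vec w)$, or $s=s(\vec w)$ and there is no $i$ with $\gamma_i=n/t_i>0$.
\end{theorem}

\begin{proof}
We have $v_i(q)\approx(L_q+\dist(0,q))^{-\gamma_i}$ for $0\le i\le m$. By homogeneity we may take $L_q=1$ and $L_Q=R=2^\ell$ in \eqref{eq:Phi}. If $\dist(0,Q)\ge R$, the product is comparable to $R^{\sum_in/t_i}$. Otherwise its $i$th factor is $\lesssim R^{(n/t_i-\gamma_i)_+}$, with an extra factor $(1+\ell)^{1/t_i}$ when $\gamma_i=n/t_i>0$. All these bounds are attained, up to constants, for $Q=[0,R)^n$. Since $\sum_i\gamma_i=0$, we have $\sum_i(n/t_i-\gamma_i)_+=\sum_i\max(n/t_i,\gamma_i)$. It remains to apply Theorem \ref{thmC}.
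\end{proof}

For example, take $m=2$, $p_1=p_2=3$ and $\gamma_0,\gamma_1,\gamma_2\le n/6$. Then $s(\vec w)=n/2$, so $\lfloor n/2\rfloor+1$ derivatives in \eqref{eq:mik} are enough. The weighted theorems of \cite{BD,LS,BCDH} require at least $n+1$.

\begin{remark}
Two questions are not settled here. The first is the borderline case $d=s(\vec w)$ of Theorem \ref{thm:crit}, where our proof shows that $\sup_\ell2^{-\ell d}\Phi_{\vec w}(\ell)<\infty$ is necessary, but gives sufficiency only for the smaller class $\mathcal M^d$. The second is the description of the weights for the $L^r$ Sobolev conditions of \cite{KW} with $1<r<2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALSU} M. Alexis, J. L. Luna Garcia, E. Sawyer and I. Uriarte-Tuero, Stability of weighted norm inequalities, arXiv:2208.08400.

\bibitem{AJ} K. F. Andersen and R. T. John, Weighted inequalities for vector-valued maximal functions and singular integrals, Studia Math. 69 (1980), 19--31.

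\bibitem{BGX} T. Bai, P. Guo and J. Xu, Sharp Herz conditions and optimal weight dependence for Fourier multipliers on matrix-weighted Triebel--Lizorkin spaces, arXiv:2612.41777.

\bibitem{BRS} D. Beltran, J. Roos and A. Seeger, Multi-scale sparse domination, Mem. Amer. Math. Soc. 298 (2024), no. 1491.

\bibitem{Bui} H.-Q. Bui, Weighted Besov and Triebel spaces: interpolation by the real method, Hiroshima Math. J. 12 (1982), 581--605.

\bibitem{BCDH} T. A. Bui, J. M. Conde-Alonso, X. T. Duong and M. Hormozi, Weighted bounds for multilinear operators with non-smooth kernels, arXiv:1506.07752.

\bibitem{BD} T. A. Bui and X. T. Duong, Weighted norm inequalities for multilinear operators and applications to multilinear Fourier multipliers, Bull. Sci. Math. 137 (2013), 63--75.

\bibitem{CDY} M. Cao, B. Du and K. Yabuta, Multi-scale analysis for multilinear operators, arXiv:2610.16088.

\bibitem{Ca} A. Carbery, Variants of the Calder\'on--Zygmund theory for $L^p$-spaces, Rev. Mat. Iberoamericana 2 (1986), 381--396.

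\bibitem{CV} W. S. Cohn and I. E. Verbitsky, Factorization of tent spaces and Hankel operators, J. Funct. Anal. 175 (2000), 308--329.

\bibitem{CM} R. Coifman and Y. Meyer, Au del\`a des op\'erateurs pseudo-diff\'erentiels, Ast\'erisque 57 (1978).

\bibitem{Du} J. Duoandikoetxea, \emph{Fourier Analysis}, Grad. Stud. Math. 29, Amer. Math. Soc., Providence, 2001.

\bibitem{FJ} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{FT} M. Fujita and N. Tomita, Weighted norm inequalities for multilinear Fourier multipliers, Trans. Amer. Math. Soc. 364 (2012), 6335--6353.

\bibitem{GHH} L. Grafakos, D. He and P. Honz\'ik, The H\"ormander multiplier theorem, II: The bilinear local $L^2$ case, Math. Z. 289 (2018), 875--887.

\bibitem{GS} L. Grafakos and Z. Si, The H\"ormander multiplier theorem for multilinear operators, J. Reine Angew. Math. 668 (2012), 133--147.

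\bibitem{Ho} L. H\"ormander, Estimates for translation invariant operators in $L^p$ spaces, Acta Math. 104 (1960), 93--140.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, Trans. Amer. Math. Soc. 176 (1973), 227--251.

\bibitem{Ku} D. S. Kurtz, Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces, Trans. Amer. Math. Soc. 259 (1980), 235--254.

\bibitem{KW} D. S. Kurtz and R. L. Wheeden, Results on weighted norm inequalities for multipliers, Trans. Amer. Math. Soc. 255 (1979), 343--362.

\bibitem{LHH} J. Lee, Y. Heo, S. Hong, J. B. Lee, B. J. Park, Y. Park and C. W. Yang, The H\"ormander multiplier theorem for $n$-linear operators, Math. Ann. 381 (2021), 499--555.

\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres and R. Trujillo-Gonz\'alez, New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory, Adv. Math. 220 (2009), 1222--1264.

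\bibitem{LS} K. Li and W. Sun, Weighted estimates for multilinear Fourier multipliers, Forum Math. 27 (2015), 1101--1116.

\bibitem{Mu} B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, Trans. Amer. Math. Soc. 165 (1972), 207--226.

\bibitem{Mu2} B. Muckenhoupt, Necessity conditions for $L^p$ multipliers with power weights, Trans. Amer. Math. Soc. 300 (1987), 503--520.

\bibitem{MWY1} B. Muckenhoupt, R. L. Wheeden and W.-S. Young, Sufficiency conditions for $L^p$ multipliers with power weights, Trans. Amer. Math. Soc. 300 (1987), 433--461.

\bibitem{MWY2} B. Muckenhoupt, R. L. Wheeden and W.-S. Young, Sufficiency conditions for $L^p$ multipliers with general weights, Trans. Amer. Math. Soc. 300 (1987), 463--502.

\bibitem{Se} A. Seeger, Some inequalities for singular convolution operators in $L^p$-spaces, Trans. Amer. Math. Soc. 308 (1988), 259--272.

\bibitem{To} N. Tomita, A H\"ormander type multiplier theorem for multilinear operators, J. Funct. Anal. 259 (2010), 2028--2044.

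\end{thebibliography}
\end{document}
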